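\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\U{\mathrm U}
\def\X{\mathrm X}
\def\Y{\mathrm Y}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the uniform heat kernel asymptotics on isotropic and nonisotropic Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.0cm}

{\bf Abstract.} We give a short proof of the uniform asymptotic formulas at infinity, due to H.-Q. Li and Y. Zhang, for the heat kernel on nonisotropic Heisenberg groups. The Fourier integral for the kernel is moved to a wedge, on which a single elementary inequality controls the phase. Each formula then follows from a rescaling and a Taylor expansion. Near the cut locus the remainder improves from $O(d^{-1/2})$ to $O(d^{-1})$, which answers a question of those authors. The precise estimates for the kernel and its derivatives are recovered as well.

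\medskip

{\bf Mathematics Subject Classification (2020):} {\bf 35K08, 35B40, 35H10, 41A60, 43A80, 58J37}

\medskip

{\bf Key words and phrases:} Heat kernel; Heisenberg groups; Uniform asymptotics; Precise estimates; Hankel contour

\section{Introduction}

The heat kernel of a Heisenberg group is given by a one-dimensional oscillatory integral. Its behaviour far from the origin is governed by a saddle point of the phase. Near the cut locus this saddle point approaches a pole of both the phase and the amplitude, and uniform asymptotics become delicate.

After the work of Gaveau \cite{G77}, uniform asymptotics were found by Hueber and M\"uller \cite{HM89} in dimension three, and by Li for isotropic Heisenberg groups \cite{Li07} and H-type groups \cite{Li10}; see also \cite{BGG00,E09}. The nonisotropic case, begun by Beals, Gaveau and Greiner \cite{BGG00}, was settled by Li and Zhang \cite[Theorems 2--4]{LZ19}. (We use the numbering of the arXiv version.)

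The proof in \cite{LZ19} integrates along a straight line through the saddle point. In each of three regimes it cuts this line into pieces by means of tuned parameters. When the pole of the amplitude is simple, the tails require integrations by parts. Poles of higher order, and the two-sided bound for the leading term, are treated by reference to \cite{Li12}.

A later method \cite{LZ25}, which we know from the account in \cite{CLTY26}, writes the singular factor as a Gaussian integral. It then analyses an oscillatory integral depending on a parameter, and divides the parameter space into regions. That method also applies to centres of higher dimension, which we do not consider. For the Grushin operator it gives the remainder $O(d^{-1/4})$ \cite{CLTY26}.

The purpose of this note is to reprove the three theorems of \cite{LZ19} by one argument, valid for all the parameters of the group. We replace the straight line by two rays making the angles $\pm\pi/3$ with the real axis. On these rays the oscillation, which had to be exploited by integrating by parts, turns into exponential decay. All error terms can then be bounded by taking absolute values over the whole contour.

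\subsection{Preliminaries on isotropic and nonisotropic Heisenberg groups}

Fix positive integers $l,k_1,\dots,k_l$ and numbers $0<a_1<\dots<a_l=1$. Put $n=k_1+\dots+k_l$ and $k=k_l$. The group $\H(\mathcal K,\mathcal A)$, with $\mathcal K=(k_j)$ and $\mathcal A=(a_j)$, is $\C^{k_1}\times\dots\times\C^{k_l}\times\R$ equipped with the product
\[
(z,t)\cdot(z',t')=\Big(z+z',\ t+t'+2\sum_{j=1}^l a_j\Im\langle z_j,z_j'\rangle\Big).
\]
It is called isotropic if $l=1$. Let $x_{j,\nu}+\imath y_{j,\nu}$ be the coordinates of $z_j$. The sub-Laplacian is the sum of the squares of the fields
\[
\X_{j,\nu}=\partial_{x_{j,\nu}}+2a_jy_{j,\nu}\partial_t,\qquad
\Y_{j,\nu}=\partial_{y_{j,\nu}}-2a_jx_{j,\nu}\partial_t .
\]
We write $\nabla$ for the horizontal gradient, $p=p(z,t)$ for the heat kernel at time $1$, and $d=d(z,t)$ for the Carnot--Carath\'eodory distance to the origin. The kernel at time $h$ is $h^{-n-1}p(z/\sqrt h,t/h)$. Both $p$ and $d$ are even in $t$, so we assume throughout that $t\ge0$ and $(z,t)\ne(0,0)$. Set
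\[
A(w)=\prod_{j=1}^l\Big(\frac{a_jw}{\sin(a_jw)}\Big)^{k_j},\qquad
F(w)=-\frac14\sum_{j=1}^l|z_j|^2a_jw\cot(a_jw).
\]
The only facts about the group that we use are the following classical ones.

\medskip

(a) The kernel $p$ is smooth and positive, and $d^2\sim|z|^2+t$ (see \cite{VSC92}).

\medskip

(b) We have (see \cite{BGG00}, where the variable is $\lambda=\imath w$)
\begin{equation}\label{hk}
p(z,t)=\frac1{2(4\pi)^{n+1}}\,\frac1\imath\int_{-\imath\infty}^{\imath\infty}A(w)\,e^{F(w)-tw/4}\,dw .
\end{equation}

(c) If the equation $F'(\theta)=t/4$ has a solution in $[0,\pi)$, it is unique, and we call it $\theta$. Otherwise $z_l=0$ and $t/4\ge F'(\pi)$, and we put $\theta=\pi$. In both cases (see \cite[\S3]{BGG00})
\begin{equation}\label{dist}
d^2=\theta t-4F(\theta).
\end{equation}

\subsection{Notations}

The constants implied by $O$, $\lesssim$ and $\sim$, and the constants $c>0$, depend only on $(\mathcal K,\mathcal A)$ and on any parameter shown as a subscript.

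Removing the pole at $\pi$, we obtain two functions that are holomorphic near $[0,\pi]$:
\[
A_*(w)=(\pi-w)^kA(w),\qquad F_*(w)=F(w)-\frac{\pi|z_l|^2}{4(\pi-w)} .
\]
We have $A_*\sim1$ on $[0,\pi]$, and
\[
A_*(\pi)=\pi^k\prod_{j=1}^{l-1}\Big(\frac{a_j\pi}{\sin(a_j\pi)}\Big)^{k_j}.
\]
Define
\[
\epsilon=\pi-\theta,\qquad u=\frac t4-F_*'(\theta),\qquad b=\frac12F_*''(\theta),\qquad L=u+\sqrt b .
\]
(We will see in Section \ref{s2} that $b\sim|z|^2$.) By (c), whether or not $\epsilon=0$,
\begin{equation}\label{u}
u\ge0,\qquad u\epsilon^2=\frac\pi4|z_l|^2 .
\end{equation}
Finally, let
\[
D_1=u\epsilon,\qquad D_2=b\epsilon^2,\qquad D=D_1+D_2,\qquad
J_*=F_*(\pi)-F_*(\theta)-\epsilon F_*'(\theta)-b\epsilon^2 .
\]
If $\epsilon>0$, then $D=\frac12\epsilon^2F''(\theta)$. The quantities $\theta,\epsilon,D_1,D_2,J_*$ are those of \cite{LZ19}. In the notation of that paper, $G(\xi)=F_*(\pi-\xi)$ and $-\Phi''(0)=F''(\theta)$.

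\subsection{Uniform asymptotic behaviour at infinity of the heat kernel at time $1$}

The first theorem contains \cite[Theorems 2 and 3]{LZ19}.

\begin{theorem}\label{t1}
For all $(z,t)$ with $D\ge1$,
\begin{equation}\label{as1}
p(z,t)=\frac{e^{-d^2/4}}{4(4\pi)^{n+\frac12}}\,\frac{\epsilon A(\theta)}{\sqrt D}\,\big(1+O(D^{-1})\big).
\end{equation}
Here $\epsilon A(\theta)=\epsilon^{1-k}A_*(\pi)(1+O(\epsilon))$. In particular, if $\theta\le\theta_0<\pi$ and $d\ge C(\theta_0)$, then
\begin{equation}\label{as1b}
p(z,t)=\frac{e^{-d^2/4}}{4(4\pi)^{n+\frac12}}\Big(\frac{F''(\theta)}2\Big)^{-\frac12}A(\theta)\,\big(1+O_{\theta_0}(d^{-2})\big).
\end{equation}
\end{theorem}

For the remaining regime, put
\begin{equation}\label{S}
\mathcal I(s)=\sum_{m=0}^\infty\frac{(u\epsilon^2)^m\,s^{m+k-1}}{m!\,(m+k-1)!},\qquad
\mathcal S=\sqrt{\frac\pi b}\int_0^\infty\mathcal I(s)\,e^{-\epsilon s}\,e^{-\frac{(s-u)^2}{4b}}\,ds .
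\end{equation}
If $b=0$, that is, if $z=0$, we give $\mathcal S$ its limiting value $2\pi u^{k-1}/(k-1)!$.

\begin{theorem}\label{t2}
Let $\gamma_0\ge1$. For all $(z,t)$ with $D\le\gamma_0$ and $d\ge C(\gamma_0)$,
\begin{equation}\label{as2}
p(z,t)=\frac{e^{-d^2/4}}{2(4\pi)^{n+1}}\,A_*(\pi)\,e^{-D_1+J_*}\,\mathcal S\,\big(1+O_{\gamma_0}(L^{-1})\big).
\end{equation}
Moreover $L\gtrsim d$, $\ \mathcal S\sim_{\gamma_0}L^{k-1}$ and $J_*=O_{\gamma_0}(L^{-1})$.
\end{theorem}

\begin{remark}
Let $\epsilon>0$. Replacing $s$ by $s/\epsilon$ in \eqref{S} and using the power series of the modified Bessel function $I_{k-1}$, we get $\mathcal S=\epsilon^{1-k}S_k$, where
\[
S_k=\sqrt{\frac\pi{D_2}}\int_0^\infty e^{-s}\Big(\frac s{D_1}\Big)^{\frac{k-1}2}I_{k-1}\big(2\sqrt{D_1s}\big)\,e^{-\frac{(s-D_1)^2}{4D_2}}\,ds .
\]
For $\epsilon=0$, \eqref{S} is the limiting expression used in \cite[Corollary 1]{LZ19}. Thus Theorem \ref{t2} is \cite[Theorem 4]{LZ19}, with the remainder $O_{\gamma_0}(d^{-1})$ in place of $O_{\gamma_0}(d^{-1/2})$. This improvement was asked for in \cite[Remark 2]{LZ19}.
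\end{remark}

Several ingredients of the proof come from earlier work. Shifting the contour to the saddle point, and going around the pole, are standard in this subject \cite{G77,HM89,BGG00}. The separation of the pole from the regular part of the phase, and the Bessel form of the leading term, are taken from \cite{Li12,LZ19}. Partial fractions are used to estimate the phase on straight contours in \cite{CLTY26}, following \cite{Li21,LZ25}. Comparison with a model integral is the usual way to treat a saddle point near a singularity \cite{Bl66}. Bent contours go back to Hankel, and are used numerically for Gaussian quadratic forms (cf. \cite{R80}). What we add is the global estimate on the wedge, Lemma \ref{key}, and the observation that it suffices in every regime.

\subsection{Precise estimates for the heat kernel and its derivatives}

We also recover \cite[Theorem 1, Corollary 2 and Theorem 5]{LZ19}. The isotropic estimate is originally from \cite{Li07}.

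\begin{corollary}\label{c1}
For all $(z,t)$,
\begin{equation}\label{pe}
p(z,t)\sim e^{-d^2/4}\,(1+D)^{-\frac12}\Big(\frac{1+L}{1+\epsilon L}\Big)^{k-1}.
\end{equation}
If $l=1$, this reads $p(z,t)\sim e^{-d^2/4}(1+d)^{2(n-1)}(1+|z|d)^{\frac12-n}$.
\end{corollary}

For $\epsilon>0$ we have $D\sim|z|^2\epsilon^2+|z_l|^2\epsilon^{-1}$, $L\sim|z|+|z_l|^2\epsilon^{-2}$ and $\epsilon\sim\sin\theta/\theta$. This puts \eqref{pe} in the form given in \cite{LZ19}.

\begin{corollary}\label{c2}
We have $|\nabla\ln p|\lesssim d$. If $\U_1,\dots,\U_N$ are among the fields $\X_{j,\nu},\Y_{j,\nu}$, then $|\U_1\cdots\U_Np|\lesssim_N(1+d)^Np$.
\end{corollary}

\subsection{Structure of the paper}

Section \ref{s2} introduces the contour and estimates the phase on it. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s3} and \ref{s4}. The corollaries are deduced in Section \ref{s5}.

\section{The phase on a wedge}\label{s2}

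\subsection{The contour}

For $R\ge0$, let $\Gamma_R$ be the path which comes in from infinity along the ray $\arg v=-\pi/3$, follows the circle $|v|=R$ through the point $-R$, and leaves along the ray $\arg v=\pi/3$. Thus $\Gamma_0$ is a wedge with vertex $0$. We always write $r=|v|$. Put
\[
\Psi(v)=F(\theta+v)-F(\theta)-\frac{tv}4 .
\]

Let $0\le R\le1$, with $R>0$ if $\epsilon=0$. The integrand of \eqref{hk} is holomorphic outside $\{w\in\R:|w|\ge\pi\}$, and $\theta+\Gamma_R$ avoids this set. Join $\imath\R$ to $\theta+\Gamma_R$ by horizontal segments at heights $\pm T$. On them $0\le\Re w\lesssim T$ and $\cot(a_jw)=\mp\imath+O(e^{-2a_jT})$. Hence, as $T\to\infty$, $\Re(F(w)-tw/4)$ stays bounded above while $A$ decays exponentially. Cauchy's theorem and \eqref{dist} give
\begin{equation}\label{M}
p(z,t)=\frac{e^{-d^2/4}}{2(4\pi)^{n+1}}\,M,\qquad
M=\frac1\imath\int_{\Gamma_R}\frac{A_*(\theta+v)}{(\epsilon-v)^k}\,e^{\Psi(v)}\,dv .
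\end{equation}

Fix $0<\delta\le1$ such that all the points $\pm m\pi/a_j$ ($m\ge1$) other than $\pi$ lie at distance at least $2\delta$ from $[0,\pi]$. Let $\Sigma=\Gamma_0\cup\{r\le\delta\}$. Since $|\sin w|\ge\sinh|\Im w|$, the function $A_*(\theta+v)$ is bounded on $\Sigma$, uniformly in $\theta$. Therefore
\begin{equation}\label{amp}
A_*(\theta+v)=A_*(\theta)+O(r)=A_*(\theta)+A_*'(\theta)v+O(r^2),\qquad v\in\Sigma .
\end{equation}
Indeed, this is Taylor's formula for $r\le\delta$, and it follows from boundedness for $r\ge\delta$.

\subsection{Partial fractions}

For $1\le j\le l$ and $m\ge1$, set
\[
\omega=\frac{m\pi}{a_j},\qquad \tau^\pm=\tau^\pm_{j,m}=\omega\pm\theta,\qquad
\alpha^\pm=\alpha^\pm_{j,m}=\frac{|z_j|^2\omega}{4(\tau^\pm)^2}.
\]
Then $\tau^-_{l,1}=\epsilon$ and $\alpha^-_{l,1}=u$. When $\epsilon=0$ we take the latter as a definition. Euler's expansion of the cotangent gives
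\[
F(w)=-\frac{|z|^2}4+\sum_{j,m}\frac{|z_j|^2}4\Big(\frac\omega{\omega-w}+\frac\omega{\omega+w}-2\Big).
\]
Subtract from each fraction its Taylor polynomial of degree one at $\theta$. We obtain
\begin{equation}\label{pf}
\Psi(v)=\sum_{j,m}\Big(\frac{\alpha^-v^2}{\tau^--v}+\frac{\alpha^+v^2}{\tau^++v}\Big)
=\frac{uv^2}{\epsilon-v}+\Psi_*(v),
\end{equation}
where $\Psi_*(v)=F_*(\theta+v)-F_*(\theta)-F_*'(\theta)v$. This also holds for $\epsilon=0$, when $F=F_*$ and the first term on the right is $-uv$.

The fractions that make up $\Psi_*$ have the form $(\alpha/\tau)\,v^2/(1\pm v/\tau)$, with $\tau\ge2\delta$ and $\alpha/\tau\sim|z_j|^2m^{-2}$. Their coefficients $\alpha/\tau$ add up to $b$, and $|1\pm v/\tau|\ge\frac12$ on $\Sigma$. Consequently
\begin{equation}\label{reg}
b\sim|z|^2,\qquad \Psi_*(v)=bv^2+O(br^3)\quad(v\in\Sigma).
\end{equation}
Since $t/4=u+F_*'(\theta)=u+O(|z|^2)$, fact (a) now yields
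\begin{equation}\label{size}
d^2\sim u+b,\qquad\mbox{and hence}\qquad d\lesssim1+L\lesssim1+d^2 .
\end{equation}

\subsection{The main inequality}

\begin{lemma}\label{key}
For all $(z,t)$ and all $v=re^{\pm\imath\pi/3}$ with $r>0$,
\begin{equation}\label{desc}
\Re\Psi(v)\le-c\Big(\frac{ur^2}{\epsilon+r}+\frac{br^2}{1+r}\Big).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
We have $\Re v=r/2$ and $\Re v^2=-r^2/2$, so
\begin{equation}\label{re}
\Re\frac{v^2}{\tau\mp v}=-\frac{r^2}2\,\frac{\tau\pm r}{|\tau\mp v|^2},\qquad\tau\ge0 .
\end{equation}
Only the poles on the left can contribute a positive term. Each is dominated by its mirror image on the right, because $\alpha^+\le\alpha^-$ and $|\tau^++v|\ge|\tau^--v|$. Using also $|\tau^--v|\le\tau^-+r$, we get from \eqref{pf}
\begin{equation}\label{pair}
-\Re\Psi(v)\ge\frac{r^2}2\sum_{j,m}\frac{\alpha^-\tau^-+(\alpha^--\alpha^+)r}{(\tau^-+r)^2},
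\end{equation}
and every term of this sum is nonnegative. As $\alpha^-\tau^-\ge|z_j|^2/4$ and $\tau^-\lesssim m$,
\[
-\Re\Psi(v)\gtrsim|z|^2r^2\sum_{m\ge1}\frac1{(m+r)^2}\gtrsim\frac{br^2}{1+r}.
\]
If $\theta\le\pi/2$, then $\epsilon\sim1$ and $u\lesssim b$, and we are done. If $\theta\ge\pi/2$, then $\alpha^+_{l,1}=u\epsilon^2/(\pi+\theta)^2\le u/9$. The term $(j,m)=(l,1)$ of \eqref{pair} alone then gives $-\Re\Psi(v)\ge\frac49ur^2/(\epsilon+r)$, and we average the two bounds.
\hfill$\Box$

\medskip

To compare exponentials we use Taylor's formula on a segment: if $|e^x|\le W$ and $|e^y|\le W$, then
\begin{equation}\label{exp}
|e^x-e^y|\le|x-y|\,W,\qquad|e^x-(1+x-y)e^y|\le|x-y|^2\,W .
\end{equation}

\section{Uniform asymptotic behaviour of $M$ for $D\ge1$}\label{s3}

Here $\epsilon>0$. Take $R=0$ and $v=\epsilon\zeta$ in \eqref{M}, and write $\rho=|\zeta|$. Then
\[
M=\epsilon A(\theta)\,\frac1\imath\int_{\Gamma_0}B(\zeta)\,e^{\Psi(\epsilon\zeta)}\,d\zeta,\qquad
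B(\zeta)=\frac{A_*(\theta+\epsilon\zeta)}{(1-\zeta)^kA_*(\theta)} .
\]
All the estimates below hold on the whole of $\Gamma_0$, where $|1-x\zeta|\ge\sqrt3/2$ for every real $x$.

The function $B$ is bounded, and \eqref{amp} shows that
\[
B(\zeta)=1+\kappa_1\zeta+O(\rho^2),\qquad\kappa_1=O(1).
\]
By \eqref{pf}, $\Psi(\epsilon\zeta)$ is a sum of terms $\beta\zeta^2/(1-x\zeta)$. The coefficients $\beta=\epsilon^2\alpha^\pm/\tau^\pm$ are nonnegative with sum $D$, and $x=\mp\epsilon/\tau^\pm$ lies in $[-1,1]$. Hence $E=\Psi(\epsilon\zeta)-D\zeta^2$ satisfies
\[
E=O(D\rho^3),\qquad E=\kappa_2D\zeta^3+O(D\rho^4),
\]
with a constant $|\kappa_2|\le1$. Finally, Lemma \ref{key} and $\epsilon\le\pi$ give
\begin{equation}\label{W}
|e^{\Psi(\epsilon\zeta)}|,\ |e^{D\zeta^2}|\ \le\ W(\rho):=\exp\Big(-\frac{cD\rho^2}{1+\rho}\Big).
\end{equation}

Writing $\Psi$ for $\Psi(\epsilon\zeta)$, we have
\begin{align*}
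Be^\Psi-(1+\kappa_1\zeta+\kappa_2D\zeta^3)e^{D\zeta^2}
={}&(B-1-\kappa_1\zeta)e^\Psi+\kappa_1\zeta\big(e^\Psi-e^{D\zeta^2}\big)\\
&+\big(e^\Psi-(1+E)e^{D\zeta^2}\big)+(E-\kappa_2D\zeta^3)e^{D\zeta^2}.
\end{align*}
By \eqref{exp}, the right side is $O\big((\rho^2+D\rho^4+D^2\rho^6)W(\rho)\big)$. Substitute $\rho=\sigma/\sqrt D$. Since $D\ge1$, we have $W(\rho)\le e^{-c\sigma^2/(1+\sigma)}$, so the integral of this error is $O(D^{-3/2})$.

In the main term we may turn the two rays onto the imaginary axis, because $\Re\zeta^2\le-\rho^2/2$ in between. The odd terms then drop out:
\[
\frac1\imath\int_{\Gamma_0}(1+\kappa_1\zeta+\kappa_2D\zeta^3)\,e^{D\zeta^2}\,d\zeta=\int_\R e^{-Ds^2}ds=\sqrt{\frac\pi D}.
\]
Thus $M=\epsilon A(\theta)\sqrt{\pi/D}\,(1+O(D^{-1}))$, which is \eqref{as1}.

The formula for $\epsilon A(\theta)$ follows from $A(\theta)=\epsilon^{-k}A_*(\theta)$. If $\theta\le\theta_0$, then $D=u\epsilon+b\epsilon^2\sim_{\theta_0}d^2$ by \eqref{size}, and \eqref{as1b} follows. Theorem \ref{t1} is proved.
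\hfill$\Box$

\section{Uniform asymptotic behaviour of $M$ for $D\le\gamma_0$}\label{s4}

In this section the constants may depend on $\gamma_0$. We have $\epsilon L=D_1+\sqrt{D_2}\le2\gamma_0$, so
\[
R:=\frac{4\gamma_0}L\ge2\epsilon .
\]
By \eqref{size}, once $d$ is large enough, $L\gtrsim d$ and $R\le\delta$. We use \eqref{M} with this $R$. Then $\Gamma_R\subset\Sigma$, and $|\epsilon-v|\ge r/2$ on $\Gamma_R$. Note also that, by \eqref{reg},
\begin{equation}\label{J}
J_*=\Psi_*(\epsilon)-b\epsilon^2=O(D_2\epsilon)=O(L^{-1}).
\end{equation}

\subsection{Reduction to a model integral}

Put
\[
\Psi_0(v)=\frac{uv^2}{\epsilon-v}+bv^2,\qquad
V=\frac1\imath\int_{\Gamma_R}\frac{e^{\Psi_0(v)}}{(\epsilon-v)^k}\,dv .
\]
We claim that
\begin{equation}\label{dec}
|e^{\Psi(v)}|+|e^{\Psi_0(v)}|\lesssim e^{-cLr},\qquad v\in\Gamma_R .
\end{equation}
On the arc, $Lr=4\gamma_0$ and both phases are $O(uR+bR^2)=O(1)$. On the rays, $\Psi$ satisfies \eqref{desc}, and so does $\Psi_0$, by \eqref{re}. Since $r\ge R\ge2\epsilon$ and $1/L\le R\le1$,
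\[
\frac{ur^2}{\epsilon+r}+\frac{br^2}{1+r}\ge\frac r2\,(u+bR)\ge\frac r2\cdot\frac{u^2+b}L\ge\frac{Lr}4 .
\]
This proves \eqref{dec}.

On $\Gamma_R$ we have $A_*(\theta+v)=A_*(\pi)+O(r)$ by \eqref{amp}, and $\Psi-\Psi_0=O(L^2r^3)$ by \eqref{reg}. Hence \eqref{exp} and \eqref{dec} give
\begin{equation}\label{MV}
|M-A_*(\pi)V|\lesssim\int_{\Gamma_R}r^{-k}(r+L^2r^3)\,e^{-cLr}\,|dv|\lesssim L^{k-2}.
\end{equation}
The last step is the substitution $\zeta=Lv$, which maps $\Gamma_R$ onto the fixed contour $\Gamma_{4\gamma_0}$. In the same way, $|V|\lesssim L^{k-1}$.

\subsection{Evaluation of the model integral}

If $b=0$, then $\epsilon=0$, $u=L$ and $\Psi_0(v)=-uv$. Closing the contour on the right gives $V=2\pi u^{k-1}/(k-1)!=\mathcal S\sim L^{k-1}$.

Let $b>0$. The factor $e^{bv^2}$ allows us to straighten $\Gamma_R$ into the line $\Re v=-R$. On this line $\xi=\epsilon-v$ has positive real part, and
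\[
\Psi_0(v)=\frac{u\epsilon^2}\xi-D_1-uv+bv^2,\qquad
\xi^{-k}e^{u\epsilon^2/\xi}=\int_0^\infty\mathcal I(s)\,e^{-\xi s}\,ds .
\]
The second identity is obtained by integrating the series \eqref{S} term by term. By Fubini's theorem,
\[
V=e^{-D_1}\int_0^\infty\mathcal I(s)\,e^{-\epsilon s}\Big(\frac1\imath\int_{\Re v=-R}e^{(s-u)v+bv^2}dv\Big)ds=e^{-D_1}\mathcal S,
\]
since the inner Gaussian integral equals $\sqrt{\pi/b}\,e^{-(s-u)^2/(4b)}$.

To bound $\mathcal S$ from below, keep only the interval $[u+\sqrt b,\,u+2\sqrt b]$ in \eqref{S}. It has length $\sqrt b$ and lies in $[L,2L]$. On it,
\[
\mathcal I(s)\ge\frac{L^{k-1}}{(k-1)!},\qquad e^{-\epsilon s}\ge e^{-4\gamma_0},\qquad e^{-\frac{(s-u)^2}{4b}}\ge e^{-1}.
\]
So $\mathcal S\gtrsim L^{k-1}$.

In both cases, therefore, $V=e^{-D_1}\mathcal S\sim L^{k-1}$. Now \eqref{MV} gives
\[
M=A_*(\pi)\,e^{-D_1}\mathcal S\,\big(1+O(L^{-1})\big),
\]
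and by \eqref{J} we may insert the factor $e^{J_*}$. Theorem \ref{t2} is proved.
\hfill$\Box$

\section{Proof of the precise estimates}\label{s5}

Fix $\gamma_0\ge1$ so large that the remainder in \eqref{as1} has modulus at most $\frac12$ when $D\ge\gamma_0$. The two theorems show that, for large $d$,
\begin{equation}\label{Msize}
M\sim\epsilon^{1-k}D^{-\frac12}\quad\mbox{if }D\ge\gamma_0,\qquad\quad M\sim L^{k-1}\quad\mbox{if }D<\gamma_0 .
\end{equation}

\subsection{Proof of Corollary \ref{c1}}

Recall that $\epsilon L=D_1+\sqrt{D_2}$. If $D\ge\gamma_0$, then $\epsilon L\ge\frac12$, so $(1+L)/(1+\epsilon L)\sim\epsilon^{-1}$. If $D<\gamma_0$, then $1+D\sim1+\epsilon L\sim1$. Hence \eqref{pe} follows from \eqref{Msize} when $d$ is large. When $d$ is bounded, both sides are $\sim1$, by (a) and \eqref{size}.

If $l=1$, then \eqref{u} and \eqref{reg} give $b\lesssim u$. Thus $u\sim d^2$ and $D_2\lesssim D_1\sim|z|d$. It follows that $1+L\sim(1+d)^2$ and $1+D\sim1+\epsilon L\sim1+|z|d$.
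\hfill$\Box$

\subsection{Proof of Corollary \ref{c2}}

Regard $f=F(w)-tw/4$ as a function of $(z,t)$, and put $q_j=|w|+|w\cot(a_jw)|$. If $\U$ is $\X_{j,\nu}$ or $\Y_{j,\nu}$, then $\U f$ is independent of $t$ and real-linear in $z_j$, with coefficients $O(q_j)$. Hence $\U_1\cdots\U_Ne^f=Pe^f$, where $P$ is a sum of products of $N_1$ factors $O(|z_j|q_j)$ and $N_2$ factors $O(q_j)$, with $N_1+2N_2=N$.

Suppose first that $d$ is bounded. The bound for $\U_1\cdots\U_Np$ follows from (a). Differentiating \eqref{hk} gives $|\nabla p|\lesssim|z|\lesssim d\,p$.

Now let $d$ be large. Differentiate \eqref{hk} under the integral sign, and then move the contour as in \eqref{M}. If $D\ge\gamma_0$, use $\Gamma_0$ and set $\eta=\epsilon$. Otherwise use the contour of Section \ref{s4} and set $\eta=R$. In both cases $|\epsilon-v|\gtrsim\eta\ge\epsilon$ on the contour. Also $\eta\gtrsim d^{-2}$, because $1\le D\lesssim\epsilon d^2$ in the first case and $L\lesssim d^2$ in the second.

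At $w=\theta+v$ we have $q_j\lesssim1+r$ for $j<l$, and $q_l\lesssim(1+r)/\eta$. Moreover $|z_l|/\eta\lesssim\sqrt u\lesssim d$ by \eqref{u}. Therefore $|P|\lesssim_Nd^N(1+r)^N$. Finally, \eqref{W} in the first case and \eqref{dec} in the second give, with the same substitutions as before and \eqref{Msize},
\[
\int(1+r)^N\,\big|A(\theta+v)\,e^{\Psi(v)}\big|\,|dv|\lesssim_NM .
\]
Hence $|\U_1\cdots\U_Np|\lesssim_Nd^Np$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BGG00} R. Beals, B. Gaveau, P. C. Greiner, Hamilton--Jacobi theory and the heat kernel on Heisenberg groups, \emph{J. Math. Pures Appl.} 79 (2000), 633--689.

\bibitem{Bl66} N. Bleistein, Uniform asymptotic expansions of integrals with stationary point near algebraic singularity, \emph{Comm. Pure Appl. Math.} 19 (1966), 353--370.

\bibitem{CLTY26} Y. Chen, H.-Q. Li, J.-C. Tang, J.-Y. Yang, Uniform heat kernel asymptotics for the Grushin operator, arXiv:2605.25622.

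\bibitem{E09} N. Eldredge, Precise estimates for the subelliptic heat kernel on H-type groups, \emph{J. Math. Pures Appl.} 92 (2009), 52--85.

\bibitem{G77} B. Gaveau, Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents, \emph{Acta Math.} 139 (1977), 95--153.

\bibitem{HM89} H. Hueber, D. M\"uller, Asymptotics for some Green kernels on the Heisenberg group and the Martin boundary, \emph{Math. Ann.} 283 (1989), 97--119.

\bibitem{Li07} H.-Q. Li, Estimations asymptotiques du noyau de la chaleur sur les groupes de Heisenberg, \emph{C. R. Math. Acad. Sci. Paris} 344 (2007), 497--502.

\bibitem{Li10} H.-Q. Li, Estimations optimales du noyau de la chaleur sur les groupes de type Heisenberg, \emph{J. Reine Angew. Math.} 646 (2010), 195--233.

\bibitem{Li12} H.-Q. Li, Estimations asymptotiques du noyau de la chaleur pour l'op\'erateur de Grushin, \emph{Comm. Partial Differential Equations} 37 (2012), 794--832.

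\bibitem{Li21} H.-Q. Li, The Carnot--Carath\'eodory distance on 2-step groups, preprint.

\bibitem{LZ19} H.-Q. Li, Y. Zhang, Revisiting the heat kernel on isotropic and nonisotropic Heisenberg groups, \emph{Comm. Partial Differential Equations} 44 (2019), 467--503; arXiv:1809.09029.

\bibitem{LZ25} H.-Q. Li, Y. Zhang, Heat kernel asymptotics for a class of M\'etivier groups, 2025.

\bibitem{R80} S. O. Rice, Distribution of quadratic forms in normal random variables: evaluation by numerical integration, \emph{SIAM J. Sci. Statist. Comput.} 1 (1980), 438--448.

\bibitem{VSC92} N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
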